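# The maximal Sobolev regularity supported by a set of positive measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hewett and Moiola determined the maximal regularity $s_E(p)$ of the non-zero elements of $H^{s,p}(\mathbb R^n)$ supported in a Borel set $E$ of measure zero, and classified the possible endpoint behaviours. They left the case of positive measure open. We settle that case. If $E$ is closed, with empty interior and positive measure, then
$$s_E(p)=\frac{n-\dim_H\big(\mathbb R^n\setminus(E+\mathbb Q^n)\big)}{p},\qquad 1<p<\infty .$$
A covering formula gives the threshold for non-closed sets, and for Besov and Triebel–Lizorkin spaces with $0<p<\infty$. We classify all endpoint behaviours in $H^{s,p}$ and realise each by a compact set. We also answer the questions of Hewett and Moiola on fat Cantor sets, products and unions.

## 1. Introduction

We say that $E\subset\mathbb R^n$ *carries* a space $X$ of distributions if some non-zero $u\in X$ has $\operatorname{supp}u\subset E$. All our spaces are stable under multiplication by $\mathscr D=C_c^\infty(\mathbb R^n)$. So $u$ can be taken with compact support of arbitrarily small diameter.

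Following [HM], for $1<p<\infty$ we call $E$ *$(s,p)$-null* if it does not carry the Bessel potential space $H^{s,p}$. For non-empty $E$ with empty interior, put
$$s_E(p)=\sup\{s: E\text{ carries }H^{s,p}\},\qquad \mathcal T_E=\{p\in(1,\infty): E\text{ is }(s_E(p),p)\text{-null}\}.$$
These two objects determine all pairs $(s,p)$ for which $E$ is null.

By the elementary embeddings, $s_E(p)$ is unchanged if $H^{s,p}=F^s_{p,2}$ is replaced by any Triebel–Lizorkin space $F^s_{p,q}$ or Besov space $B^s_{p,q}$. We use these spaces to define $s_E(p)$ for $0<p\le1$ as well. We write $p'$ for the conjugate exponent, and
$$\sigma_p=n\max\{1/p-1,0\},\qquad \sigma_{p,q}=\max\{\sigma_p,\sigma_q\}.$$
An *initial interval* is one of the sets $\emptyset$, $(1,p_*)$, $(1,p_*]$, $(1,\infty)$, where $1<p_*<\infty$.

### 1.1 Previous results

The main result of Hewett and Moiola is the following.

**Theorem A** ([HM, Theorem 2.12, Corollary 2.15, Theorem 4.5]). *Let $E$ be a non-empty Borel set of measure zero, and let $d=\dim_HE$. Then $s_E(p)=(d-n)/p'$ for $1<p<\infty$. The set $\mathcal T_E$ is an initial interval, equal to $(1,\infty)$ if $d=n$. Every pair $(d,\mathcal T_E)$ allowed by this statement occurs for a compact set.*

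For positive measure there is a classical criterion, for each fixed $(s,p)$, in terms of the Bessel capacity $\operatorname{cap}_{s,p}$. It goes back to Ahlfors–Beurling [AB], Polking [P1] and Hedberg.

**Theorem B** ([AH, Theorem 11.3.2], as stated in [HM, Theorem 2.19]). *Let $1<p<\infty$ and $0<s\le n/p$, and let $E$ be closed with empty interior. The following are equivalent:*

1. *$E$ is $(s,p)$-null;*
2. *$\operatorname{cap}_{s,p}(B\setminus E)=\operatorname{cap}_{s,p}(B)$ for every open ball $B$;*
3. *$\limsup_{\delta\to0}\delta^{-n}\operatorname{cap}_{s,p}(B(x,\delta)\setminus E)>0$ for almost every $x$.*

Bergqvist, Limani and Malman [BLM] recently proved the analogue of (1)⇔(2) for weighted $\ell^2$ spaces on the circle.

Polking [P2] constructed compact sets with $s_E(p)=n/p$. Hewett and Moiola obtained lower bounds on $s_E(p)$ for fat Cantor sets. Koskela [K] constructed sets in a hyperplane with a sharp critical exponent for $W^{1,p}$-removability. Through the trace theorem, his examples concern the single curve $s=1-1/p$.

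Hewett and Moiola asked how to determine $s_E(p)$, which functions $s_E$ occur, and when $E$ is null at the threshold (their Q1–Q3). For positive measure I know of no previous geometric formula for $s_E(p)$, and of no classification of the functions $s_E$ or the sets $\mathcal T_E$.

### 1.2 New results

Dyadic cubes are half-open. We write $\ell(Q)$ for the side length of $Q$, and $\mathcal D(Q)$ for the family of its dyadic subcubes, including $Q$. For $0\le d<n$ put
$$M_d(E,Q)=\inf\Big\{\sum_i\Big(\frac{\ell(R_i)}{\ell(Q)}\Big)^d:\ R_i\in\mathcal D(Q),\ Q\setminus E\subset\bigcup_iR_i\Big\}\in[0,1].$$
Define
$$\kappa(E)=\inf\{d\in[0,n): M_d(E,Q)<1\text{ for some dyadic cube }Q\},$$
with $\kappa(E)=n$ if there is no such $d$. Finally, put
$$E^*=\mathbb R^n\setminus(E+\mathbb Q^n).$$

**Theorem 1 (the threshold).** *Let $E\subset\mathbb R^n$ be any set with empty interior and positive inner Lebesgue measure.*

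*(a) For $0<p<\infty$ we have $s_E(p)=\max\{(n-\kappa(E))/p,\ \sigma_p\}$. In particular,*
$$s_E(p)=\frac{n-\kappa(E)}p\qquad(1\le p<\infty).$$

*(b) If $E$ is an $F_\sigma$ set, then $\kappa(E)=\dim_HE^*$.*

**Theorem 2 (the classification).** *For $E$ as in Theorem 1, $\mathcal T_E$ is an initial interval, and it is empty if $\kappa(E)=n$. Conversely, let $\kappa\in[0,n]$ and let $\mathcal T$ be an initial interval, empty if $\kappa=n$. Then some compact set $K$ with empty interior and positive measure has $\kappa(K)=\kappa$ and $\mathcal T_K=\mathcal T$.*

Theorems 1 and 2 remove the measure-zero hypothesis from the classification of Hewett and Moiola. In particular, the threshold functions on $(1,\infty)$ of non-empty Borel sets with empty interior are exactly
$$p\mapsto-\lambda/p'\qquad\text{and}\qquad p\mapsto\lambda/p,\qquad 0\le\lambda\le n .$$

The proofs rest on two exact criteria. The first is a duality principle. Call a Banach space $Y$ *admissible* if:

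- $\mathscr D\subset Y\subset\mathscr D'$ with continuous inclusions, and $\mathscr D$ is dense in $Y$;
- translations act isometrically on $Y$;
- multiplication by each element of $\mathscr D$ is bounded on $Y$.

The dual $Y'$ is then a space of distributions, stable under translations and under multiplication by $\mathscr D$.

**Theorem 3 (duality).** *Let $Y$ be admissible and let $E$ be an $F_\sigma$ set. Then exactly one of the following holds: $E$ carries $Y'$, or $E^*$ carries $Y$. In particular, for all $s\in\mathbb R$ and $1<p<\infty$,*
$$E\text{ is }(s,p)\text{-null}\iff E^*\text{ is not }(-s,p')\text{-null}.\tag{1}$$

The theorem applies equally to $Y=B^{-s}_{p',q'}$ and $Y'=B^s_{p,q}$, for $1<p,q\le\infty$.

The second criterion holds for arbitrary sets. For $0\le d<n$ and $0<p<\infty$ put
$$c_{d,p}(E,Q)=\inf\Big\{\sum_{R\in\mathcal D(Q)}a_R^p\Big(\frac{\ell(R)}{\ell(Q)}\Big)^d:\ a_R\ge0,\ \sum_{R\in\mathcal D(Q)}a_R\mathbf 1_R\ge1\text{ on }Q\setminus E\Big\}.$$

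**Theorem 4 (dyadic criterion).** *Let $0<p<\infty$, $0<q\le\infty$ and $\sigma_{p,q}<s\le n/p$, and put $d=n-sp$. A set $E\subset\mathbb R^n$ carries $F^s_{p,q}$ if and only if*
$$\inf_Qc_{d,p}(E,Q)=0,\tag{2}$$
*where $Q$ runs over all dyadic cubes. For $p\le1$, this holds if and only if $M_d(E,Q)<1$ for some $Q$.*

In Section 6 we answer three further questions from [HM].

- We give an exact nullity test for symmetric Cantor sets of positive measure. It confirms the threshold suggested there for fat Cantor sets, for all $n$ and all $1<p<\infty$.
- We prove that $s_{E_1\times E_2}=\min\{s_{E_1},s_{E_2}\}$ for sets of positive measure. This is stronger than the conjectured upper bound $s_{E_1}+s_{E_2}$.
- We show that $s=0$ is the largest $s$ for which countable unions of $(s,p)$-null Borel sets are always null.

We do not consider the separate question in [HM] about the numerical equality of two capacities.

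### 1.3 Sources of the methods

The condition "$M_d(E,Q)=1$ for all $Q$" comes from Falconer's large intersection classes [Fa]. Theorem 1(b) is a variant, using only rational translations, of his description of those classes by intersections of similar copies. Lemma 5(a) is a dyadic form of the instability of capacity (see [Fe], [Fa]).

Lemma 6 is the mechanism behind the known independence of Triebel–Lizorkin capacities from $q$. For this, and for smooth truncation, see [AH, Chapters 3–4] and [HN]. The telescoping in Section 4 is Y. Meyer's device for compositions. The successive multiplications in Section 2 are modelled on constructions of sets of multiplicity (see [LO]).

## 2. Proof of Theorem 3

**The two alternatives exclude each other.** Suppose that $u\in Y'$ and $v\in Y$ have compact supports in $E$ and $E^*$ respectively. We show that $u=0$ or $v=0$. Put
$$h(y)=\langle u,v(\cdot+y)\rangle .$$
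Choose $v_k\in\mathscr D$ with $v_k\to v$ in $Y$, and let $\tilde u(x)=u(-x)$. Since translations are isometries, the smooth functions
$$\langle u,v_k(\cdot+y)\rangle=(\tilde u*v_k)(y)$$
converge uniformly to $h$. They also converge to $\tilde u*v$ in $\mathscr D'$. So $h$ is continuous and $h=\tilde u*v$.

Let $y\in\mathbb Q^n$. The support of $v(\cdot+y)$ lies in $E^*-y=E^*$, so it is disjoint from $\operatorname{supp}u$. Choose $\chi\in\mathscr D$ equal to $1$ near the former set and supported outside the latter. Then
$$h(y)=\lim_k\langle u,\chi\,v_k(\cdot+y)\rangle=0.$$
By continuity, $\tilde u*v=0$. The Fourier transforms of $\tilde u$ and $v$ are entire and their product vanishes. Hence $u=0$ or $v=0$.

**One alternative holds.** Suppose that $E$ does not carry $Y'$. Write $E+\mathbb Q^n=\bigcup_{j\ge1}F_j$, where each $F_j$ is a translate of a closed subset of $E$. No $F_j$ carries $Y'$. A functional annihilating $C_c^\infty(\mathbb R^n\setminus F_j)$ is supported in $F_j$, so it is zero. By the Hahn–Banach theorem, $C_c^\infty(\mathbb R^n\setminus F_j)$ is dense in $Y$.

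Take $v_0\in\mathscr D$ with $\|v_0\|_Y=1$, and $\chi\in\mathscr D$ equal to $1$ on $\operatorname{supp}v_0$. Suppose that $v_{j-1}\in\mathscr D$ has been chosen, with support in $\operatorname{supp}v_0$. Multiplication by $v_{j-1}$ is bounded on $Y$, so there is $\phi_j\in C_c^\infty(\mathbb R^n\setminus F_j)$ with
$$\|v_{j-1}(\phi_j-\chi)\|_Y\le3^{-j}.$$
Put $v_j=v_{j-1}\phi_j$. Then
$$\|v_j-v_{j-1}\|_Y\le3^{-j},\qquad \operatorname{supp}v_j\subset\operatorname{supp}v_{j-1}\setminus F_j .$$
The limit $v=\lim v_j$ satisfies $\|v\|_Y\ge1/2$ and $\operatorname{supp}v\subset\bigcap_j\operatorname{supp}v_j\subset E^*$. So $E^*$ carries $Y$.

Taking $Y=H^{-s,p'}$ gives (1). ∎

## 3. Two dyadic lemmas

**Lemma 5.** *Let $E\subset\mathbb R^n$, $0\le d<n$ and $0<p<\infty$.*

*(a) $\inf_QM_d(E,Q)$ is either $0$ or $1$.*

*(b) $c_{d,p}(E,Q)$ is non-increasing in $p$. It is at most $M_d(E,Q)$, with equality if $p\le1$.*

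*(c) If $d<e<n$, then $M_e(E,Q)\le C(e-d,p)\,c_{d,p}(E,Q)$.*

*(d) Condition (2) holds if $d>\kappa(E)$ and fails if $d<\kappa(E)$.*

*Proof.* Write $\rho_R=\ell(R)/\ell(Q)$. Call $(a_R)$ *feasible* if it satisfies the constraints in the definition of $c_{d,p}(E,Q)$.

(a) Let $\mu\in[0,1]$ be the infimum. A cover of $Q\setminus E$ either contains $Q$ or splits into covers for the $2^n$ children of $Q$. Hence $\mu\ge\min\{1,2^{n-d}\mu\}$. Since $d<n$, this forces $\mu\in\{0,1\}$.

(b) Replacing $a_R$ by $\min\{a_R,1\}$ preserves feasibility, which gives the monotonicity. Coefficients in $\{0,1\}$ give $c_{d,p}\le M_d$. It remains to prove that $M_d\le c_{d,1}$.

Let $(a_R)$ be feasible. For $0<t<1$, let $\mathcal C_t$ consist of the $R\in\mathcal D(Q)$ with
$$\sum_{R'\supsetneq R}a_{R'}\le t<\sum_{R'\supseteq R}a_{R'} .$$
Each $\mathcal C_t$ covers $Q\setminus E$. A given $R$ belongs to $\mathcal C_t$ for a set of $t$ of length at most $a_R$. Therefore
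$$M_d(E,Q)\le\int_0^1\sum_{R\in\mathcal C_t}\rho_R^d\,dt\le\sum_Ra_R\rho_R^d .$$

(c) Put $\tau=(e-d)/p$, and let $(a_R)$ be feasible. For each $x\in Q$ we have $\sum_{R\ni x}(1-2^{-\tau})\rho_R^\tau=1$. So the cubes with $a_R\ge(1-2^{-\tau})\rho_R^\tau$ cover $Q\setminus E$. Each of them satisfies
$$\rho_R^e\le(1-2^{-\tau})^{-p}a_R^p\rho_R^d .$$
Summing proves (c).

(d) If $d>\kappa(E)$, then $M_d(E,Q)<1$ for some $Q$, because $M_d$ is non-increasing in $d$. Now (a) and (b) give (2). Conversely, if (2) holds, then (c) gives $\kappa(E)\le e$ for all $e\in(d,n)$. ∎

**Lemma 6.** *Let $s>0$ and $0<r<\infty$. Given non-negative numbers $(a_R)_{R\in\mathcal D(Q)}$, put $g=\sup_R\ell(R)^{-s}a_R\mathbf 1_R$. There are non-negative numbers $(b_R)_{R\in\mathcal D(Q)}$ such that, at every point,*
$$\sum_Rb_R\mathbf 1_R\ge\sum_Ra_R\mathbf 1_R,\qquad \Big(\sum_R(\ell(R)^{-s}b_R)^r\mathbf 1_R\Big)^{1/r}\le C(s,r)\,g .$$

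*Proof.* For $j\in\mathbb Z$ let
$$\mathcal F_j=\{R\in\mathcal D(Q):2^j\le\ell(R)^{-s}a_R<2^{j+1}\},$$
and let $\mathcal M_j$ be the family of maximal cubes in $\mathcal F_j$. Put
$$b_R=\frac{2^{j+1}\ell(R)^s}{1-2^{-s}}\quad\text{for }R\in\mathcal M_j,$$
and $b_R=0$ if $R$ lies in no $\mathcal M_j$.

For $R\in\mathcal M_j$, summing over generations gives
$$\sum_{R'\in\mathcal F_j,\ R'\subset R}a_{R'}\mathbf 1_{R'}\le b_R\mathbf 1_R .$$
This proves the first inequality. A point $x$ lies in at most one cube of $\mathcal M_j$, and in none unless $2^j\le g(x)$. The second inequality follows by summing a geometric series in $j$. ∎

## 4. Proof of Theorem 4

We use three standard facts, valid for $0<p<\infty$ and $0<q\le\infty$.

**(F1) Embeddings** [T1, §§2.3.2, 2.7.1]. If $s>\sigma_p$, then $F^s_{p,q}\hookrightarrow L^{\max(1,p)}$. If $s>n/p$, its elements are continuous. If $s<n/p-n$, it contains the Dirac masses.

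**(F2) Peetre's maximal inequality** [T1, §§1.6.2, 2.3.6]. Fix a Schwartz function $\varphi$ with integral $1$, whose Fourier transform is constant for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\varphi_k=2^{kn}\varphi(2^k\cdot)$ and $u_k=(\varphi_k-\varphi_{k-1})*u$. If $u\in F^s_{p,q}$, then the function
$$G(x)=\sup_{k\ge1}\ \sup_{|y-x|\le\sqrt n\,2^{-k}}2^{ks}|u_k(y)|$$
belongs to $L^p$.

**(F3) Atoms** [T2, Theorem 13.8]. Let $s>\sigma_{p,q}$, and let $N>s$ be an integer. For dyadic $R$ with $\ell(R)\le1$, let $\psi_R$ be smooth and supported in $3R$, with $|\partial^\alpha\psi_R|\le\ell(R)^{-|\alpha|}$ for $|\alpha|\le N$. Then
$$\Big\|\sum_Rb_R\psi_R\Big\|_{F^s_{p,q}}\le C\Big\|\Big(\sum_R(\ell(R)^{-s}|b_R|)^q\mathbf 1_R\Big)^{1/q}\Big\|_{L^p},$$
with the usual modification for $q=\infty$. The series converges as a distribution when the right side is finite. No moment conditions are needed in this range of $s$.

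**Necessity of (2).** Let $0\ne u\in F^s_{p,q}$ have compact support in $E$. By (F1), $u\in L^1$. Choose a common Lebesgue point $x_0$ of $u$ and $G^p$ with $u(x_0)\neq0$, and normalise so that $u(x_0)=2$.

Let $Q_m$ be the dyadic cube of side $2^{-m}$ containing $x_0$. For $x\in Q_m$,
$$|\varphi_m*u(x)-2|\le C\int\frac{2^{mn}\,|u(y)-2|}{(1+2^m|y-x_0|)^{n+1}}\,dy .$$
The right side tends to $0$ because $x_0$ is a Lebesgue point. Thus $|\varphi_m*u|\ge1$ on $Q_m$ for all large $m$.

If $x\notin E$, then $u$ vanishes near $x$, so $\varphi_k*u(x)\to0$. Hence, for large $m$,
$$\sum_{k>m}|u_k(x)|\ge|\varphi_m*u(x)|\ge1\qquad(x\in Q_m\setminus E).$$
Put $a_{Q_m}=0$, and $a_R=\sup_R|u_k|$ for $R\in\mathcal D(Q_m)$ of side $2^{-k}$ with $k>m$. This family is feasible, and
$$\sup_R\ell(R)^{-s}a_R\mathbf 1_R\le G\mathbf 1_{Q_m}.$$
Lemma 6 with $r=p$ gives a feasible family $(b_R)$ with
$$\sum_Rb_R^p\,\ell(R)^d=\int\sum_R(\ell(R)^{-s}b_R)^p\mathbf 1_R\le C\int_{Q_m}G^p=O(2^{-mn}).$$
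Therefore $c_{d,p}(E,Q_m)=O(2^{-m(n-d)})$, which tends to $0$.

**Sufficiency of (2).** Let $\varepsilon>0$ be small. The constants below do not depend on $\varepsilon$ or $E$.

Choose $Q$ with $c_{d,p}(E,Q)<\varepsilon$. Carrying $F^s_{p,q}$ is invariant under translations and dilations of the set, so we may assume that $Q=[0,1)^n$. Take a feasible family with $\sum_Ra_R^p\ell(R)^d<\varepsilon$. The function $g$ of Lemma 6 then satisfies $\|g\|_{L^p}^p\le\varepsilon$.

Apply that lemma with $r=\min\{q,1\}$, and truncate the resulting coefficients at $1$. We obtain a feasible family with $0\le b_R\le1$ and
$$\Big\|\Big(\sum_R(\ell(R)^{-s}b_R)^q\mathbf 1_R\Big)^{1/q}\Big\|_{L^p}\le C\varepsilon^{1/p}.\tag{3}$$

Fix $\eta\in C_c^\infty((-1,2)^n)$ with $0\le\eta\le1$ and $\eta=1$ on $[0,1]^n$. Let $\eta_R$ be its translated and dilated copy, equal to $1$ on $R$ and supported in $3R$. Fix a smooth non-decreasing $\Phi:\mathbb R\to[0,1]$ with $\Phi(0)=0$ and $\Phi=1$ on $[1/2,\infty)$. Define
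$$f_{-1}=0,\qquad f_k=\sum_{\ell(R)\ge2^{-k}}b_R\eta_R\quad(k\ge0),\qquad w=\lim_{k\to\infty}\Phi(f_k).$$
The limit is monotone and bounded.

If $x\in Q\setminus E$, feasibility gives $f_k(x)>1/2$ for some $k$. Since $f_k$ is continuous,
$$w=1\text{ in a neighbourhood of each point of }Q\setminus E.\tag{4}$$

Telescoping gives
$$w=\sum_{k\ge0}\ \sum_{\ell(R)=2^{-k}}b_R\,\eta_Rh_k,\qquad h_k=\int_0^1\Phi'\big((1-t)f_{k-1}+tf_k\big)\,dt .$$
This holds pointwise and, by dominated convergence, in $L^1$.

The cubes $3R$ of one generation have bounded overlap, and $b_R\le1$. So for $|\alpha|\ge1$,
$$|\partial^\alpha f_k|\le C_\alpha\sum_{j=0}^k2^{j|\alpha|}\le C'_\alpha2^{k|\alpha|}.$$
By the chain rule, $|\partial^\alpha h_k|\le C_\alpha2^{k|\alpha|}$ for every $\alpha$. Thus, up to a fixed factor, the functions $\eta_Rh_k$ with $\ell(R)=2^{-k}$ are atoms as in (F3). By (F1), (F3) and (3),
$$\|w\|_{L^{\max(1,p)}}\le C\|w\|_{F^s_{p,q}}\le C'\varepsilon^{1/p}.$$

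Fix $\chi\in C_c^\infty((0,1)^n)$ with $\chi=1$ on $[1/4,3/4]^n$, and put $u=\chi(1-w)\in F^s_{p,q}$. For small $\varepsilon$, the function $w$ cannot equal $1$ almost everywhere on $[1/4,3/4]^n$. So $u\ne0$. By (4), $\operatorname{supp}u\subset E$.

The last assertion of the theorem follows from Lemma 5(a),(b). ∎

## 5. The threshold and the classification

**Proof of Theorem 1.** (a) We work with $F^s_{p,p}$, for which $\sigma_{p,p}=\sigma_p$.

- If $s<\sigma_p$, then $E$ carries $F^s_{p,p}$. For $p\le1$, use a Dirac mass. For $p>1$, use the indicator of a compact subset of positive measure.
- If $\sigma_p<s\le n/p$, apply Theorem 4 and Lemma 5(d). The set $E$ carries $F^s_{p,p}$ if $sp<n-\kappa(E)$, and does not if $sp>n-\kappa(E)$.
- If $s>n/p$, then $E$ does not carry $F^s_{p,p}$. Indeed, its elements are continuous and $E$ has empty interior.

These three statements give the formula.

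(b) Apply (1) with $p=2$. Taking $s=0$ shows that the Borel set $E^*$ has measure zero. Taking $s>n/2$ shows that it is non-empty. Now (1) and Theorem A give
$$s_E(2)=-s_{E^*}(2)=\frac{n-\dim_HE^*}2 .$$
Comparison with (a) gives $\kappa(E)=\dim_HE^*$. ∎

**Proof of Theorem 2.** If $\kappa(E)=n$, the threshold is $0$. Since $E$ carries every $L^p$, we get $\mathcal T_E=\emptyset$.

If $\kappa(E)<n$, Theorem 4 with $q=2$ gives
$$\mathcal T_E=\{p\in(1,\infty):\inf_Qc_{\kappa(E),p}(E,Q)>0\}.$$
This is an initial interval by Lemma 5(b).

For the converse, let $(\kappa,\mathcal T)$ be given. The set
$$\mathcal T^\dagger=\{p\in(1,\infty):p'\notin\mathcal T\}$$
is an initial interval, equal to $(1,\infty)$ if $\kappa=n$. By Theorem A there is a non-empty compact set $Z$ of measure zero with $\dim_HZ=\kappa$ and $\mathcal T_Z=\mathcal T^\dagger$.

The set $A=Z^*$ has full measure and empty interior, and it is invariant under rational translations. By (1) applied to $Z$, the set $A$ is $(s,p)$-null exactly when $Z$ is not $(-s,p')$-null. By Theorem A, this means that
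$$sp>n-\kappa,\qquad\text{or}\qquad sp=n-\kappa\ \text{ and }\ p\in\mathcal T .$$
So $\kappa(A)=\kappa$ and $\mathcal T_A=\mathcal T$.

It remains to pass to a compact subset. Let $P$ consist of the rationals in $(1,\infty)$, together with the endpoint $p_*$ of $\mathcal T$ if there is one. Enumerate as $(s_j,p_j)$, $j\ge1$, the pairs such that
$$p\in P,\qquad sp\in\mathbb Q\cup\{n-\kappa\},\qquad A\text{ carries }H^{s,p}.$$
Fix $x_0\in A$. Choose compact sets $K_j\subset A$ of diameter less than $1/j$ that carry $H^{s_j,p_j}$. After rational translations, we may assume that $K_j\subset A\cap B(x_0,2/j)$. Then
$$K=\{x_0\}\cup\bigcup_jK_j$$
is a compact subset of $A$, so it has empty interior. It has positive measure because $(0,2)$ is on the list.

The pairs with $p=2$ give $s_K(2)=s_A(2)$. Hence $\kappa(K)=\kappa$ by Theorem 1. The pairs with $sp=n-\kappa$ give $\mathcal T_K\cap P=\mathcal T\cap P$. Both $\mathcal T_K$ and $\mathcal T$ are initial intervals, so the choice of $P$ forces $\mathcal T_K=\mathcal T$. ∎

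## 6. Products, Cantor sets and unions

Throughout this section, $1<p<\infty$.

**Proposition 7.** *Let $s\ge0$ and $E_i\subset\mathbb R^{n_i}$ for $i=1,2$. Then $E_1\times E_2$ carries $H^{s,p}$ if and only if both factors do. In particular, if both factors have empty interior and positive inner measure, then*
$$s_{E_1\times E_2}(p)=\min\{s_{E_1}(p),s_{E_2}(p)\}.$$

*Proof.* For $\phi\in C_c^\infty(\mathbb R^{n_2})$, consider the maps
$$(u_1,u_2)\mapsto u_1\otimes u_2,\qquad H^{s,p}(\mathbb R^{n_1})\times H^{s,p}(\mathbb R^{n_2})\to H^{s,p}(\mathbb R^{n_1+n_2}),$$
$$T_\phi u=\int u(\cdot,y)\phi(y)\,dy,\qquad H^{s,p}(\mathbb R^{n_1+n_2})\to H^{s,p}(\mathbb R^{n_1}).$$
For integer $s\ge0$ we have $H^{s,p}=W^{s,p}$, and both maps are bounded by Fubini's theorem and Hölder's inequality. Linear and bilinear complex interpolation [BL, Theorems 4.4.1 and 6.4.5] give boundedness for all $s\ge0$.

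The first map proves the "if" part. Conversely, let $0\ne u\in H^{s,p}$ have compact support in $E_1\times E_2$. Tensor products of test functions span a dense subspace of $\mathscr D$, so $T_\phi u\ne0$ for some $\phi$. Its support lies in the projection of $\operatorname{supp}u$, which is a compact subset of $E_1$. The same argument applies to $E_2$. ∎

Let $l_0=1$ and $0<l_j<l_{j-1}/2$. Starting from $[0,1]$, at step $j$ remove a central open gap of length
$$g_j=l_{j-1}-2l_j$$
from each remaining interval. This leaves $2^j$ intervals of length $l_j$. Let $\Gamma$ be the resulting Cantor set.

**Theorem 8.** *Suppose that $|\Gamma|>0$, and let $n\ge1$ and $0<s\le1/p$. Put*
$$\theta(t)=\begin{cases}t^{1-sp},&s<1/p,\\ (\log(2/t))^{1-p},&s=1/p.\end{cases}$$
*Then $\Gamma^n\subset\mathbb R^n$ is $(s,p)$-null if and only if $\sum_j2^j\theta(g_j)=\infty$. For $s>1/p$ it is always null.*

*Proof.* By Proposition 7 we may take $n=1$. The case $s>1/p$ then follows from (F1).

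Let $s\le1/p$, and write $\operatorname{cap}$ for $\operatorname{cap}_{s,p}$. This capacity is countably subadditive, and $\operatorname{cap}(I)\asymp\theta(|I|)$ for intervals with $|I|\le1$ [AH, Propositions 2.3.6 and 5.1.2–5.1.4]. We also have
$$t\le C\theta(t)\quad(0<t\le1),\qquad |\Gamma|\,2^{-j}\le l_j\le2^{-j}.$$

*Suppose that the series converges.* Let $I$ be the interior of an interval remaining after step $m$. For each $j>m$, it contains $2^{j-m-1}$ gaps from step $j$. Hence
$$\operatorname{cap}(I\setminus\Gamma)\le C2^{-m}\sum_{j>m}2^j\theta(g_j)=o(2^{-m}),$$
whereas $\operatorname{cap}(I)\ge c\,2^{-m}$. Condition 2 of Theorem B fails for large $m$, so $\Gamma$ is not null.

*Suppose that the series diverges.* Let $k_j\ge0$ be the least integer with $2^{-k_j}\le2^j\theta(g_j)$. Then
$$2^{-k_j}\ge\tfrac12\min\{1,2^j\theta(g_j)\},$$
so $\sum_j2^{-k_j}=\infty$.

Code $x\in\Gamma$ by digits $\omega_j\in\{0,1\}$, where $\omega_j=1$ means that $x$ lies in the right-hand interval at step $j$. Under normalised Lebesgue measure $\mathbb P$ on $\Gamma$, these digits are independent and uniform. Consider the events
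$$A_j=\{\omega_j=1\text{ and }\omega_i=0\text{ for }j<i\le j+k_j\}.$$
We have $\sum_j\mathbb P(A_j)=\sum_j2^{-k_j-1}=\infty$.

For $i<j$, the events $A_i$ and $A_j$ are disjoint if $j\le i+k_i$, and independent otherwise. So the variance of $\sum_{j\le N}\mathbf 1_{A_j}$ is at most its mean. By Chebyshev's inequality, almost every $x\in\Gamma$ lies in infinitely many $A_j$.

If $x\in A_j$, then $x$ is within distance $2^{-j-k_j}$ of a gap of length $g_j$. Put $\delta_j=2^{-j-k_j}+g_j$. Then $\delta_j\to0$ and $\delta_j\le C\theta(g_j)$. The ball $B(x,\delta_j)$ contains that gap, so
$$\operatorname{cap}(B(x,\delta_j)\setminus\Gamma)\ge c\,\theta(g_j)\ge c'\delta_j .$$
Thus condition 3 of Theorem B holds at almost every point of $\Gamma$. It also holds at every point outside $\Gamma$, since $\operatorname{cap}(B(x,\delta))\ge c\,\delta$ for small $\delta$. Hence $\Gamma$ is null. ∎

The fat Cantor set $G_{\alpha,\beta}$ of [HM] has $g_j=\beta\alpha^{j-1}$, where $0<\alpha<1/2$ and $0<\beta<1-2\alpha$. For $s<1/p$, its series diverges exactly when $2\alpha^{1-sp}\ge1$. Theorems 8 and 1 therefore give the following.

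**Corollary 9.** *For all $n\ge1$, $1<p<\infty$ and all such $\alpha,\beta$,*
$$G_{\alpha,\beta}^{\,n}\text{ is }(s,p)\text{-null}\iff s\ge\frac1p\Big(1+\frac{\log2}{\log\alpha}\Big).$$
*Moreover, $\dim_H\big(\mathbb R\setminus(G_{\alpha,\beta}+\mathbb Q)\big)=\log2/\log(1/\alpha)$.*

Finally, Hewett and Moiola proved that countable unions of $(s,p)$-null Borel sets are null when $s\le0$. They asked for the largest such $s$ [HM, Proposition 2.7 and Remark 2.8]. The answer is $0$.

**Corollary 10.** *There is a partition of $\mathbb R^n$ into two Borel sets, each of which is $(s,p)$-null for all $s>0$ and all $1<p<\infty$.*

*Proof.* Let $Z$ be compact, with measure zero and Hausdorff dimension $n$. The set $Z+\mathbb Q^n$ has measure zero, so it is null for all $s\ge0$. By Theorem A, $Z$ carries $H^{-s,p'}$ for every $s>0$. By Theorem 3, the complement $Z^*$ of $Z+\mathbb Q^n$ is therefore $(s,p)$-null. ∎
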